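# The sharp Bourgain–Brezis–Mironescu conditions from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gennaioli and Stefani characterized the nonnegative kernels whose Bourgain–Brezis–Mironescu energies converge, pointwise and in the Γ-sense, to an anisotropic $p$-Dirichlet energy. We give a short, self-contained proof for all $p\in[1,\infty)$. Both implications come from one fact: the $L^p$ norm of a difference quotient does not increase when the step is doubled. The proof needs no mollification, Taylor remainder estimate, Fourier transform or intermediate nonlocal limit.

## 1. Introduction

### The theorem

Fix $N\ge1$ and $p\in[1,\infty)$. Let $\mathbb S$ be the unit sphere of $\mathbb R^N$, let $B_r$ be the open ball of radius $r$ about $0$, and write $\hat z=z/|z|$. Put $\mathcal S^p=W^{1,p}(\mathbb R^N)$ for $p>1$ and $\mathcal S^1=BV(\mathbb R^N)$. For a distribution $f$ on $\mathbb R^N$, set

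$$
\|f\|=\sup\{\langle f,\varphi\rangle:\ \varphi\in C_c^\infty,\ \|\varphi\|_{L^{p'}}\le1\}. \tag{1}
$$

This is the $L^p$ norm if $f\in L^p$, the total variation if $p=1$ and $f$ is a finite measure, and $+\infty$ otherwise.

Given nonnegative kernels $\rho_k\in L^1_{\rm loc}(\mathbb R^N)$ and a finite measure $\mu\ge0$ on $\mathbb S$, write $d\nu_k=\rho_k\,dz$. For $u\in L^p$ define

$$
F_k(u)=\iint\frac{|u(x)-u(y)|^p}{|x-y|^p}\rho_k(x-y)\,dx\,dy,
\qquad
\mathcal D_\mu(u)=\int_{\mathbb S}\|\sigma\cdot Du\|^p\,d\mu(\sigma).
$$

Consider two properties of the sequence $(\rho_k)$.

**(A)** For some $\alpha\ge0$, the measures $\nu_k$ converge to $\alpha\delta_0$ vaguely (that is, against $C_c(\mathbb R^N)$), and

$$
\sup_{R>0}\ \limsup_{k\to\infty}\int\frac{R^p}{R^p+|z|^p}\,d\nu_k(z)<\infty .
$$

**(B)** There is a finite measure $\mu\ge0$ on $\mathbb S$ such that, for every $u\in\mathcal S^p$:

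- (i) $\limsup_kF_k(u)\le\mathcal D_\mu(u)$;
- (ii) $\liminf_kF_k(u_k)\ge\mathcal D_\mu(u)$ whenever $u_k\to u$ in $L^p$.

**Theorem 1** (Gennaioli–Stefani [GS, Theorem 1.1]). *Let $(\rho_t)_{0<t<1}\subset L^1_{\rm loc}(\mathbb R^N)$ be nonnegative. Then $(\rho_{t_k})$ satisfies (A) for some sequence $t_k\to0$ if and only if $(\rho_{t_k})$ satisfies (B) for some, possibly different, sequence $t_k\to0$.*

### Previous results and proofs

Sufficient conditions go back to Bourgain, Brezis and Mironescu [BBM], to Dávila [D] for $BV$, and to Ponce [P] for nonradial kernels and Γ-convergence. Davoli, Di Fratta and Pagliari [DDP] found condition (A) and proved by Fourier analysis that it is sharp for $p=2$. Foghem [F, Theorem 9.6] settled radial kernels for $p>1$. I know of two proofs of the full theorem.

**Gennaioli and Stefani** [GS] first prove convergence to a more general functional with a local and a nonlocal part (their Lemma 2.9 and Theorem 3.1). This uses three ranges of interaction, a diagonal extraction and iterated weak\* limits. The lower bound also uses mollification and a second-order Taylor estimate. For necessity they derive bounds from two kinds of test functions (Lemma 2.11), apply the general convergence theorem, and remove the nonlocal part by a scaling limit (Lemma 2.13).

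**Liu and Zhang** [LZ, Theorem 1.9] extend the theorem, normalized to $\alpha=1$, to higher differences and arbitrary outer exponents. They also show that Γ-convergence alone forces the kernel conditions. As outlined in their Section 1.4, their necessity proof first approximates differences by directional derivatives on dilated radial test functions. It then proves matching upper and lower estimates for the mass near the origin, and finally treats the tails. A separate stability estimate reduces Γ-convergence to pointwise convergence.

### What is new

The contribution is the proof, which is complete in Section 2. To my knowledge, the following two arguments are new in this problem.

1. **Necessity is an inequality for a single kernel.** The tail of any kernel is at most $F_k(u)-F_k(v)$, where $u$ is a bump and $v$ is a rescaling of $u$ by the factor $2$. The two functions have the same Dirichlet energy, so the tails vanish. No limit of the kernels or of their masses has to be identified first, and no difference is compared with a derivative.

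2. **The Γ-liminf inequality needs no regularization.** Repeated doubling moves every short step into one fixed annulus, where difference quotients depend continuously on $u\in L^p$. This treats $W^{1,p}$, $BV$ and arbitrary $L^p$ limits at once.

Section 3 shows that the same arguments prove the more general theorem of Liu and Zhang. The saving therefore does not come from treating a special case.

The other ingredients are known. The doubling inequality is classical and is used for compactness in [BBM]. The angular measures are Ponce's [P]. Condition (C) below appears in [F, LZ], and [LZ] records its equivalence with (A). The lower bound for a bump that gives (7) is essentially [DDGP, Lemma 2.3]. Scaling is used, in other ways, in [DDP, GS, LZ].

## 2. Proof of Theorem 1

For $u\in L^p$ and $z\ne0$, put $\Delta_zu=u(\cdot+z)-u$ and

$$
Q_u(z)=\frac{\|\Delta_zu\|}{|z|},\qquad\text{so that}\qquad F_k(u)=\int Q_u^p\,d\nu_k .
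$$

The function $Q_u$ is continuous away from $0$, by continuity of translations in $L^p$. Since $\Delta_{2z}u=(\Delta_zu)(\cdot+z)+\Delta_zu$, the triangle inequality gives

$$
\boxed{\,Q_u(2z)\le Q_u(z).\,} \tag{2}
$$

For $u,w\in L^p$ it also gives

$$
|Q_u(z)-Q_w(z)|\le 2\|u-w\|/|z|. \tag{3}
$$

We shall use the textbook inequalities

$$
Q_u(r\sigma)\le\|\sigma\cdot Du\|\le\liminf_{s\downarrow0}Q_u(s\sigma)
\qquad(r>0,\ \sigma\in\mathbb S). \tag{4}
$$

Both follow from (1). For the first, use $\langle\Delta_zu,\varphi\rangle=\int_0^1\langle z\cdot Du,\varphi(\cdot-sz)\rangle\,ds$. For the second, use that $\Delta_{s\sigma}u/s\to\sigma\cdot Du$ as distributions.

We show that each of (A), (B) implies the other along a subsequence.

### Step 1. Restating (A)

Condition (A) is equivalent to the following, with the same $\alpha\in[0,\infty)$:

$$
\nu_k(B_1)\to\alpha,\qquad
T_k(\delta):=\int_{|z|\ge\delta}\frac{d\nu_k}{|z|^p}\to0\quad\text{for every }\delta>0. \tag{C}
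$$

Indeed, each of (A) and (C) implies

$$
\nu_k(\{\delta\le|z|\le R\})\to0\qquad(0<\delta<R<\infty). \tag{5}
$$

Given (5), vague convergence to $\alpha\delta_0$ is equivalent to $\nu_k(B_1)\to\alpha$, because test functions are continuous at $0$. So under either condition, $\nu_k(B_R)\to\alpha$ for all $R$, and $\ell=\limsup_kT_k(R)\in[0,\infty]$ is independent of $R$. Therefore

$$
\limsup_k\int\min\{1,R^p/|z|^p\}\,d\nu_k=\alpha+R^p\ell .
$$

This integrand is within a factor $2$ of the one in (A). Hence the supremum in (A) is finite exactly when $\ell=0$, which proves the equivalence.

### Step 2. (B) implies (C) along a subsequence

Taking $u_k=u$ in (B) shows that $F_k(u)\to\mathcal D_\mu(u)<\infty$ for all $u\in C_c^\infty$. This is all we use.

Fix $\delta>0$ and $u\in C_c^\infty(B_{\delta/2})$ with $\|u\|=1$. Put $v(x)=2^{N/p-1}u(2x)$. A change of variables gives

$$
Q_v(z)=Q_u(2z),\qquad \mathcal D_\mu(v)=\mathcal D_\mu(u).
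$$

By (2), $Q_u^p-Q_v^p\ge0$ everywhere. For $|z|\ge\delta$, the functions $u$ and $u(\cdot+z)$ have disjoint supports. For such $z$ we thus have $Q_u(z)^p=2|z|^{-p}$, and

$$
Q_u(z)^p-Q_v(z)^p=2(1-2^{-p})|z|^{-p}\ge|z|^{-p}.
$$

Integrating against $\nu_k$ gives

$$
\boxed{\,F_k(v)+T_k(\delta)\le F_k(u).\,} \tag{6}
$$

Since $F_k(u)$ and $F_k(v)$ have the same finite limit, $T_k(\delta)\to0$.

Now take $\delta=1$. If $0<|z|<1$, choose $j\ge1$ with $1\le|2^jz|<2$. By (2), $Q_u(z)^p\ge Q_u(2^jz)^p\ge2^{1-p}$. Hence

$$
\nu_k(B_1)\le2^{p-1}F_k(u). \tag{7}
$$

So $\nu_k(B_1)$ has a finite limit along a subsequence, and (C) holds along it.

### Step 3. (C) implies (B) along a subsequence

Let $\mu_k$ be the image of $\nu_k|_{B_1}$ under $z\mapsto\hat z$. The masses of these measures tend to $\alpha$. After passing to a subsequence, they converge weakly\* to a measure $\mu$ on $\mathbb S$ of mass $\alpha$. Then

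$$
\int_{B_h}g_k(\hat z)\,d\nu_k(z)\to\int_{\mathbb S}g\,d\mu
\qquad\text{if }0<h\le1\text{ and }g_k\to g\text{ in }C(\mathbb S). \tag{8}
$$

Indeed, replacing $g_k$ by $g$ changes the left side by $o(1)$, and by (5) so does replacing $B_h$ by $B_1$.

*Proof of (i).* For $u\in\mathcal S^p$, the map $\xi\mapsto\|\xi\cdot Du\|$ is a finite seminorm on $\mathbb R^N$, hence continuous. By (4), (8) and (C),

$$
F_k(u)\le\int_{B_1}\|\hat z\cdot Du\|^p\,d\nu_k+2^p\|u\|^p\,T_k(1)\longrightarrow\mathcal D_\mu(u).
$$

*Proof of (ii).* Let $u_k\to u$ in $L^p$. For $0<h\le1$ and $w\in L^p$, define

$$
g_{w,h}(\sigma)=\min_{h\le r\le2h}Q_w(r\sigma).
$$

This function is continuous on $\mathbb S$, since $Q_w$ is uniformly continuous on the annulus $h\le|z|\le2h$. By (3), $g_{u_k,h}\to g_{u,h}$ uniformly.

Every $z\in B_h\setminus\{0\}$ has a multiple $2^jz$ in that annulus, so (2) gives $Q_{u_k}(z)\ge g_{u_k,h}(\hat z)$. By (8),

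$$
\liminf_kF_k(u_k)\ge\lim_k\int_{B_h}g_{u_k,h}(\hat z)^p\,d\nu_k=\int_{\mathbb S}g_{u,h}^p\,d\mu .
$$

By (4), $\liminf_{h\downarrow0}g_{u,h}(\sigma)\ge\|\sigma\cdot Du\|$ for each $\sigma$. Letting $h\downarrow0$, Fatou's lemma gives (ii).

This proves Theorem 1. ∎

## 3. Further consequences of the argument

Nothing in this section is needed for Theorem 1.

### 3.1. Two refinements

First, the proof of (ii) never used $u\in\mathcal S^p$. Thus (ii) holds for every $u\in L^p$, with $\mathcal D_\mu(u)\in[0,\infty]$.

Second, no subsequence is needed in Step 2. Let $\alpha$ be any cluster point of the bounded sequence $\nu_k(B_1)$. Step 3 gives a measure $\mu'$ of mass $\alpha$ with $\mathcal D_{\mu'}=\mathcal D_\mu$ on $C_c^\infty$. For a nonzero radial $u\in C_c^\infty$, the number $\|\sigma\cdot Du\|$ is positive and independent of $\sigma$. Hence $\alpha=\mu(\mathbb S)$, and (A) holds along the whole sequence.

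### 3.2. Higher differences, other exponents, and Γ-convergence alone

In this subsection fix an integer $m\ge1$ and $q\in(0,\infty)$. The kernels $\rho_k\ge0$ need only be measurable. Redefine

$$
Q_u(z)=\frac{\|\Delta_z^mu\|}{|z|^m},\qquad F_k(u)=\int Q_u^q\,d\nu_k,
$$

$$
\mathcal D_\mu(u)=\int_{\mathbb S}\|(\sigma\cdot D)^mu\|^q\,d\mu,\qquad
T_k(\delta)=\int_{|z|\ge\delta}\frac{d\nu_k}{|z|^{mq}}.
$$

We say that $F_k$ Γ-converges to $\mathcal D_\mu$ at $u$ if (ii) holds at $u$ and there is a recovery sequence, that is, $u_k\to u$ in $L^p$ with $\limsup_kF_k(u_k)\le\mathcal D_\mu(u)$.

**Theorem 2.**

(a) *If (C) holds, there are a subsequence and a measure $\mu$ of mass $\alpha$ for which (ii) holds for all $u\in L^p$, and (i) holds for all $u\in L^p$ whose derivatives of order $m$ have finite norm (1).*

(b) *Suppose that $F_k\to\mathcal D_\mu$ pointwise on $C_c^\infty$, or that $F_k$ Γ-converges to $\mathcal D_\mu$ at every point of $C_c^\infty$. Then (C) holds with $\alpha=\mu(\mathbb S)$.*

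For $\alpha=1$ this gives [LZ, Theorem 1.9], whose kernels are $|z|^{-mq}\rho_k$.

*Proof.* Let $\tau_z$ denote translation by $z$. Inequality (2) persists because $\Delta_{2z}^m=(1+\tau_z)^m\Delta_z^m$. Inequality (3) holds with $(2/|z|)^m$ in place of $2/|z|$.

Also, (4) holds with $(\sigma\cdot D)^mu$ in place of $\sigma\cdot Du$. For its first half, iterate $\|\Delta_zf\|\le\|z\cdot Df\|$, whose proof above applies to any distribution $f$. For its second half, use $s^{-m}\Delta_{s\sigma}^mu\to(\sigma\cdot D)^mu$ as distributions.

(a) For $u$ as in the claim about (i), $(\sigma\cdot D)^mu$ is a polynomial in $\sigma$ with coefficients of finite norm. Its norm is therefore continuous in $\sigma$. Step 3 now applies with $q$-th powers in place of $p$-th powers, and with tail term $2^{mq}\|u\|^qT_k(1)$.

(b) Take $u$ as in Step 2. Let $u_k=u$ in the pointwise case, and let $(u_k)$ be a recovery sequence in the other case. Obtain $v$ and $v_k$ from $u$ and $u_k$ by the map $w\mapsto2^{N/p-m}w(2\,\cdot)$. In both cases $Q_{v_k}(z)=Q_{u_k}(2z)$, and

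$$
\limsup_kF_k(u_k)\le\mathcal D_\mu(u)=\mathcal D_\mu(v)\le\liminf_kF_k(v_k). \tag{9}
$$

For $|z|\ge\delta$, the translates $u(\cdot+jz)$, $0\le j\le m$, have disjoint supports. So $\|\Delta_z^mu\|^q$ equals a constant $c>0$ on $\{|z|\ge\delta\}$. Since $\|\Delta_z^m(u_k-u)\|\le2^m\|u_k-u\|$, we have $\|\Delta_z^mu_k\|^q\to c$ uniformly on that set. For large $k$, the computation leading to (6) therefore gives

$$
F_k(v_k)+\tfrac c2(1-2^{-mq})\,T_k(\delta)\le F_k(u_k).
$$

By (9), $T_k(\delta)\to0$. With $\delta=1$, the computation leading to (7) gives $\tfrac c2\,2^{-mq}\nu_k(B_1)\le F_k(u_k)$ for large $k$. Thus these masses are eventually bounded.

Both pointwise limits and Γ-limits are unique and pass to subsequences. Part (a) and the radial test function of Section 3.1 then show that every cluster point of $\nu_k(B_1)$ equals $\mu(\mathbb S)$. ∎

### 3.3. Coercivity

Return to $m=1$ and $q=p$. Following [GS], call $(F_k)$ *coercive* if $u_k\to u$ in $L^p$ and $\liminf_kF_k(u_k)<\infty$ together imply $u\in\mathcal S^p$. The "if" part of the next statement is known [P, GS].

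**Corollary 3.** *For the subsequence and the measure $\mu$ of Step 3, $(F_k)$ is coercive if and only if $\operatorname{supp}\mu$ spans $\mathbb R^N$.*

*Proof.* Let $u_k\to u$ in $L^p$ with $\liminf_kF_k(u_k)<\infty$. By Section 3.1, $\mathcal D_\mu(u)<\infty$. So $\mu$ is concentrated on the linear subspace $\{\xi:\|\xi\cdot Du\|<\infty\}$. If $\operatorname{supp}\mu$ spans $\mathbb R^N$, this subspace is $\mathbb R^N$, and $u\in\mathcal S^p$.

Otherwise, choose orthonormal coordinates with $\operatorname{supp}\mu\subset\{x_N=0\}$. Take $f\in L^p(\mathbb R)\setminus\mathcal S^p(\mathbb R)$ and $f_j\in C_c^\infty(\mathbb R)$ with $f_j\to f$ in $L^p$. Fix a nonzero $\phi\in C_c^\infty(\mathbb R^{N-1})$, with $\phi=1$ if $N=1$.

The functions $w_j(x)=\phi(x')f_j(x_N)$ converge in $L^p$ to a function outside $\mathcal S^p$, while $\mathcal D_\mu(w_j)=C\|f_j\|_{L^p(\mathbb R)}^p$ stays bounded. By (i), there are increasing indices $k_j$ with $F_{k_j}(w_j)\le\mathcal D_\mu(w_j)+1$. Setting $u_k=w_j$ for $k_j\le k<k_{j+1}$ shows that $(F_k)$ is not coercive. ∎
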